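\documentclass{article}
\usepackage{times,natbib,amsmath,amsthm,amssymb}
\usepackage[margin=1.25in]{geometry}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\GMMD}{\mathrm{gMMD}}
\newcommand{\EED}{\mathrm{eED}}
\DeclareMathOperator*{\avg}{avg}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{remark}{Remark}
\allowdisplaybreaks

\begin{document}
\title{A Short Proof of Adaptivity for Kernel and Distance based High Dimensional Two Sample Tests}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Two sample tests based on the Gaussian kernel ($\GMMD$) or on Euclidean distances ($\EED$) are built to detect any difference between two distributions. Ramdas, Reddi, P\'oczos, Singh and Wasserman (2015) found that, against a high-dimensional mean shift, these tests are asymptotically as powerful as the specialized test of Chen and Qin. Their argument uses a third order expansion and long calculations with products of quadratic forms. We give a short proof, which compares the statistic with its own value on the unshifted data. It has the following features.
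\begin{enumerate}
\item[(a)] It needs only first order expansions, the variance of one quadratic form, and a classical central limit theorem, applied to the linear kernel under the null.
\item[(b)] It uses four moments instead of eight, no concentration assumption, and no relation between sample size and dimension.
\item[(c)] It also covers bandwidths of the order chosen by the median heuristic, which the original theorem excluded.
\end{enumerate}
\end{abstract}

\section{Introduction}

Given independent samples $X_1,\dots,X_n\sim P$ and $Y_1,\dots,Y_n\sim Q$ in $\R^d$, one may test $P=Q$ against either of two kinds of alternative:
\begin{align*}
\text{general difference alternatives \textbf{(GDA)}:}\quad & P\neq Q,\\
\text{mean difference alternatives \textbf{(MDA)}:}\quad & \delta:=\mu_P-\mu_Q\neq0 .
\end{align*}
One might expect a test for GDA to pay for its generality when $Q$ is just a translate of $P$. The main theorem of \citet{rrpsw}, henceforth RRPSW, says that in high dimensions the Gaussian kernel test pays nothing (their Theorem 2). Their Theorem 3 says the same of a family of distance based tests. The purpose of this paper is to prove these results simply.

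The idea is to keep the noise fixed and move the mean. Let $T$ be the suitably scaled statistic, and let $T_0$ be its value when each sample is centered at its population mean. The shift changes each between-sample squared distance by $\|\delta\|^2$ plus a term that is odd in the noise. The odd term averages out, so $T\approx T_0+\|\delta\|^2$. The statistic $T_0$ is a degenerate U-statistic, and is therefore easy to compare with its linear counterpart.

\begin{remark}
As in RRPSW, the test associated with a statistic $T$ rejects when $T>z_\alpha\sqrt{\Var_{H_0}(T)}$, where $\alpha\in(0,1)$ is fixed and $\Phi(z_\alpha)=1-\alpha$. Multiplying $T$ by a positive constant does not change the test. Remark \ref{rem:student} treats an estimated variance.
\end{remark}

\paragraph{Paper Outline.} Section \ref{sec:tests} defines the statistics and reviews earlier work. Section \ref{sec:questions} lists the questions we answer, Section \ref{sec:main} states the theorems, and Section \ref{sec:proofs} proves them. The appendix concerns a looser reading of the model, and is not used in those proofs.

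\paragraph{Notation.} Limits are taken as $n\to\infty$, and the dimension, distributions and bandwidth may all depend on $n$. The letter $C$ denotes constants that do not. We write $A\asymp B$ if $A/B$ is bounded away from $0$ and $\infty$, $\|V\|_p=(\E|V|^p)^{1/p}$ for a real random variable, and $\avg_{i\ne j}$ for the average over the $n(n-1)$ ordered pairs. Convergence in distribution is denoted by $\rightsquigarrow$.

\section{Mean-based MDA Tests and Kernel/Distance-based GDA Tests}\label{sec:tests}

For a symmetric function $\kappa$ and $W_i=(X_i,Y_i)$, put
\[
T_\kappa:=\avg_{i\ne j}h_\kappa(W_i,W_j),\qquad
h_\kappa(W,W'):=\kappa(X,X')+\kappa(Y,Y')-\kappa(X,Y')-\kappa(X',Y).
\]
Any part of $\kappa$ that depends on only one argument cancels in $h_\kappa$.

\textbf{Tests for MDA.} The choice $\kappa(x,y)=x^Ty$, or equivalently $-\|x-y\|^2/2$, gives
\[
U_{CQ}=\avg_{i\neq j}(X_i-Y_i)^T(X_j-Y_j).
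\]
This is a version of the statistic of \citet{cq}, which refines that of \citet{bs}.

\textbf{Tests for GDA.} With $\Sigma$ the common covariance matrix, define
\begin{align*}
\GMMD_\gamma&:=T_\kappa\quad\text{for }\kappa(x,y)=\exp(-\|x-y\|^2/\gamma^2),\\
\EED_\gamma&:=T_\kappa\quad\text{for }\kappa(x,y)=-\sqrt{\gamma^2-2\Tr(\Sigma)+\|x-y\|^2}.
\end{align*}
The first is the squared Maximum Mean Discrepancy of \citet{mmd}. The second was introduced by RRPSW. At $\gamma^2=2\Tr(\Sigma)$ it is the energy statistic of \citet{bf} and \citet{sr}.

\textbf{Earlier analyses.} Linearizing a radial kernel at the typical squared distance goes back at least to \citet{elkaroui}, and \citet{reddi} found the power of the linear-time Gaussian kernel test under MDA. After RRPSW, \citet{kbw}, \citet{zs} and \citet{cz} studied the quadratic-time tests when $n$ is fixed or small relative to $d$. \citet{gs} proved null limit theorems and consistency results under general moment conditions, and \citet{huang} approximated general U-statistics of degree two by Gaussian quadratic forms.

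The closest work is that of \citet{yz}. They treat far more general alternatives, assuming independent factors, bounded $\lambda_{\max}(\Sigma)$ and $\gamma^2\asymp d$. Their local non-null limit theorem needs eight moments and $n=o(d)$. To reach $n=o(d^{l-1})$ they expand to order $l$ and assume $4l$ moments. They also show that under the null the remainder is smaller and no restriction on $n$ is needed. Our Step (i) is that argument, rearranged to need four moments. Step (ii) is what replaces the non-null calculations. Comparing a statistic with its unshifted version is itself an old device, used for rank statistics by \citet{jur} and for high-dimensional spatial signs by \citet{wpl}.

\section{Questions and Summary of Results}\label{sec:questions}

\paragraph{Q1.} Must one compute moments of the Taylor terms under the alternative?

\textit{Explanation [Q1].} Most of the proof in RRPSW is spent on the mean and variance of a U-statistic in fourth powers of distances. The cubic remainder is handled by a separate matrix argument. That argument passes from the entries of a $2n\times 2n$ matrix to its spectral norm with a factor $\sqrt n$, although in general a factor of order $n$ is needed.

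\textit{Result [Q1].} No. Neither term arises in Section \ref{sec:proofs}, and we use no result from RRPSW.

\paragraph{Q2.} Are the restrictions on sample size and bandwidth needed?

\textit{Explanation [Q2].} RRPSW assume that $n$ is bounded by a certain power of $d$ and that $\gamma^2/\Tr(\Sigma)\to\infty$. They conjecture that the first condition can be relaxed and that $\gamma^2\asymp\Tr(\Sigma)$ suffices.

\textit{Result [Q2].} Theorem \ref{thm:gmmd} confirms both conjectures for $\GMMD$, with a nonrandom bandwidth. Theorem \ref{thm:eed} treats $\EED$, and reaches the Euclidean distance itself under the original assumptions.

\section{Power of $\GMMD$ and $\EED$ under MDA}\label{sec:main}

Our assumptions are numbered as in RRPSW. A prime marks a weakened version.

\paragraph{[A1] Model.} $X_i=\Gamma Z_{1i}+\mu_P$ and $Y_i=\Gamma Z_{2i}+\mu_Q$. The $2n$ vectors $Z_{1i},Z_{2i}$ are independent copies of a vector $Z\in\R^D$ with mean zero and identity covariance, and $\Sigma=\Gamma\Gamma^T\neq0$.

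\begin{remark}
RRPSW study distributions that differ only in their means, and they compute with a single set of noise moments for both samples. We have made the common law explicit. The appendix shows that their theorem still holds if the two noise laws merely share four moments, and that it is false with no such agreement.
\end{remark}

\paragraph{[A2$'$] Moments.} The coordinates of $Z$ satisfy $\max_k\E Z_k^4\le C$, and $\E\prod_kZ_k^{m_k}=\prod_k\E Z_k^{m_k}$ whenever $\sum_km_k\le4$.

\paragraph{[A3$'$] Conditioning.} $\Tr(\Sigma^4)=o(\Tr^2(\Sigma^2))$.

\paragraph{[A4$'$] Signal strength.} $\|\delta\|^2=o(\Tr(\Sigma))$.

\begin{remark}
The original [A2] is [A2$'$] with $8$ in place of $4$. Conditions [A3$'$] and [A4$'$] are among those listed in the original [A3a] and [A4]. RRPSW also assume the following two conditions, which we need only in Theorem \ref{thm:eed}(b) and the appendix.
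\begin{enumerate}
\item[{[A3b]}] $\Tr(\Sigma)\asymp d$, and there is a constant $\nu\in(1/3,1/2]$ such that, for any two observations $S,S'$, the probability that $\|S-S'\|^2$ deviates from its mean by more than $d^{1-\nu}$ is exponentially small in a power of $d$.
\item[{[A5]}] $n=o(d^{3\nu-1}\Tr(\Sigma^2))$.
\end{enumerate}
\end{remark}

Put $\sigma_{n1}^2:=8\Tr(\Sigma^2)/n^2$ and $\sigma_{n2}^2:=8\delta^T\Sigma\delta/n$, and fix $\epsilon>0$.

\begin{theorem}\label{thm:gmmd}
Assume [A1], [A2$'$], [A3$'$] and [A4$'$], and let $\gamma^2\ge\epsilon\Tr(\Sigma)$. Then $\GMMD_\gamma$ and $U_{CQ}$ both have power
\begin{equation}\label{eq:power}
\Phi\left(\frac{\|\delta\|^2-z_\alpha\sigma_{n1}}{\sqrt{\sigma_{n1}^2+\sigma_{n2}^2}}\right)+o(1)
\;=\;\Phi\left(\frac{\|\delta\|^2}{\sigma_{n1}}-z_\alpha\right)+o(1).
\end{equation}
\end{theorem}

The left side is the formula of RRPSW. Their condition $\gamma^2=\omega(2\Tr(\Sigma))$, used there in the sense that $\Tr(\Sigma)/\gamma^2\to0$, implies ours.

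\begin{theorem}\label{thm:eed}
Assume [A1], [A2$'$], [A3$'$] and [A4$'$]. Then $\EED_\gamma$ has power \eqref{eq:power} if either
\begin{enumerate}
\item[(a)] $\gamma^2\ge2(1+\epsilon)\Tr(\Sigma)$, or
\item[(b)] $\gamma^2\ge2\Tr(\Sigma)$, and [A3b] and [A5] hold.
\end{enumerate}
\end{theorem}

Part (a) contains Theorem 3 of RRPSW. Part (b) adds the ordinary energy statistic.

\section{Proofs of Theorems \ref{thm:gmmd} and \ref{thm:eed}}\label{sec:proofs}

Abbreviate
\[
\tau=2\Tr(\Sigma),\quad s^2=\Tr(\Sigma^2),\quad\lambda=\lambda_{\max}(\Sigma),\quad c=\|\delta\|^2,\quad\sigma_n^2=\frac{8s^2}{n(n-1)}.
\]
Since $\lambda^4\le\Tr(\Sigma^4)$ and $s^2\le\lambda\Tr(\Sigma)$, the assumptions give
\begin{equation}\label{eq:small}
\lambda=o(s),\qquad s=o(\gamma^2),\qquad c=o(\gamma^2).
\end{equation}
We prove \eqref{eq:power} for every kernel $\kappa(x,y)=F(\|x-y\|^2-\tau)$ such that, for a constant $L$,
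\begin{equation}\label{eq:F}
F'(0)=-\tfrac12,\qquad|F'(u)|\le L,\qquad|F'(u)-F'(v)|\le\frac{L|u-v|}{\gamma^2}\qquad(u,v\ge-\tau).
\end{equation}
The choice $F(u)=\frac12\gamma^2e^{-u/\gamma^2}$, with $L=e^{2/\epsilon}$, gives a positive multiple of $\GMMD_\gamma$. The choice $F(u)=-u/2$ gives $U_{CQ}$.

Let $\xi_i=\Gamma Z_{1i}$ and $\eta_i=\Gamma Z_{2i}$. Write $T=T_\kappa$, and let $T_0$ and $U_0$ be the values of $T_\kappa$ and $U_{CQ}$ on the data $(\xi_i,\eta_i)$. By translation invariance, $T_0$ has the null distribution of $T$. The proof has three steps:
\begin{enumerate}
\item[(i)] $\|T_0-U_0\|_2=o(\sigma_n)$.
\item[(ii)] $\|T-T_0-c\|_1=o(\sigma_n+c)$.
\item[(iii)] $\Var(U_0)=\sigma_n^2$ and $U_0/\sigma_n\rightsquigarrow N(0,1)$.
\end{enumerate}

Let us first see that these suffice. By (i) and (iii), $\hat\sigma:=\sqrt{\Var(T_0)}=\sigma_n(1+o(1))$. Hence, with $\rho=c/\sigma_n$,
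\begin{equation}\label{eq:decision}
\frac{T-z_\alpha\hat\sigma}{\sigma_n}=\frac{U_0}{\sigma_n}+\rho-z_\alpha+o_P(1+\rho).
\end{equation}
Passing to subsequences, we may assume that $\rho\to\rho_*\in[0,\infty]$. The power is the probability that \eqref{eq:decision} is positive, and by (iii) it tends to $\Phi(\rho_*-z_\alpha)$, whether or not $\rho_*$ is finite. Both sides of \eqref{eq:power} have this same limit, because $\sigma_{n1}/\sigma_n\to1$ and
\begin{equation}\label{eq:s2}
\sigma_{n2}^2\le8\lambda c/n=o(\sigma_nc).
\end{equation}

The steps rest on one standard moment calculation. By [A2$'$], the variables $Z_k^2-1$ and $Z_kZ_l$ $(k<l)$ are uncorrelated. So for symmetric $M$,
\[
\Var(Z^TMZ)=\sum_kM_{kk}^2(\E Z_k^4-1)+2\sum_{k\ne l}M_{kl}^2\le C\,\Tr(M^2).
\]
In particular, $\E(Z^TMZ)^2\le C\,\Tr^2(M)$ when $M$ is positive semidefinite. For independent copies $\xi,\xi'$ of $\Gamma Z$, set
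\[
a=\|\xi\|^2-\tau/2,\qquad a'=\|\xi'\|^2-\tau/2,\qquad b=\xi^T\xi',
\]
so that $\|\xi-\xi'\|^2-\tau=a+a'-2b$. Taking $M=\Gamma^T\Gamma$, then $M=\Gamma^T\xi'\xi'^T\Gamma$ conditionally on $\xi'$, and then $M=\Gamma^T\Sigma\Gamma$, we get
\begin{equation}\label{eq:mom}
\E a^2\le Cs^2,\qquad\E b^4\le C\,\E(\xi'^T\Sigma\xi')^2\le Cs^4.
\end{equation}

\subsection*{Step (i): Under the null, the kernel is nearly linear}

Write $\kappa(\xi,\xi')=b+F(a)+F(a')-F(0)+r(\xi,\xi')$, where $r=r_1+r_2$ and
\[
r_1=F(a+a')-F(a)-F(a')+F(0),\qquad r_2=F(a+a'-2b)-F(a+a')-b.
\]
All arguments of $F$ are at least $-\tau$, since $a,a'\ge-\tau/2$. We have
\[
|r_1|=\left|\int_0^a\{F'(u+a')-F'(u)\}\,du\right|\le L|a||a'|/\gamma^2.
\]
By the mean value theorem, $r_2=-2b\{F'(u)-F'(0)\}$ for some $u$ with $|u|\le|a|+|a'|+2|b|$. The expression in braces is bounded both by $2L$ and by $L|u|/\gamma^2$, so
\[
r_2^2\le8L^2b^2(|a|+|a'|+2|b|)/\gamma^2.
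\]
The independence of $a$ and $a'$, Cauchy--Schwarz, \eqref{eq:mom} and \eqref{eq:small} now give
\begin{equation}\label{eq:r}
\E r^2\le C(s^4/\gamma^4+s^3/\gamma^2)=o(s^2).
\end{equation}
The terms $F(a),F(a'),F(0)$ cancel in $h_\kappa$, so $T_0-U_0$ is the U-statistic with kernel $h_r$ on the centered data. Since $\xi_j$ and $\eta_j$ have the same law, $h_r$ has conditional mean zero given either argument. Terms belonging to different unordered pairs are therefore orthogonal, and
\[
\E(T_0-U_0)^2=\frac{2\,\E h_r^2}{n(n-1)}\le\frac{32\,\E r^2}{n(n-1)}=o(\sigma_n^2).
\]

\subsection*{Step (ii): The shift adds $\|\delta\|^2$}

Put $V_{ij}=\xi_i-\eta_j$, $A_{ij}=\|V_{ij}\|^2-\tau$ and $B_{ij}=2\delta^TV_{ij}$. Only the between-sample terms depend on $\delta$, and $X_i-Y_j=V_{ij}+\delta$. Thus
\[
T-T_0=-2\avg_{i\ne j}\{F(A_{ij}+B_{ij}+c)-F(A_{ij})\}.
\]
Dropping indices, expand around $A$ and use $|F'(A)+\frac12|\le L|A|/\gamma^2$ to get
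\[
F(A+B+c)-F(A)=-\frac c2+F'(A)B+R,\qquad|R|\le\frac{L}{\gamma^2}\left(B^2+c^2+c|A|\right).
\]
Here $\E B^2=8\delta^T\Sigma\delta\le8\lambda c$, and $\E|A|\le Cs$ by \eqref{eq:mom}. Hence
\[
\E|R|\le Cc\,(\lambda+c+s)/\gamma^2=o(c).
\]
The term $F'(A)B$ is an odd function of $V$, and $V$ has the same law as $-V$. \emph{Its mean is therefore exactly zero.} The terms indexed by $(i,j)$ and $(k,l)$ are independent unless $i=k$ or $j=l$, so each is correlated with fewer than $2(n-1)$ terms. By \eqref{eq:s2},
\[
\E\Big(\avg_{i\ne j}F'(A_{ij})B_{ij}\Big)^2\le\frac{2L^2\,\E B^2}{n}=2L^2\sigma_{n2}^2=o\big((\sigma_n+c)^2\big).
\]
The last two displays prove (ii).

\subsection*{Step (iii): The null distribution of $U_{CQ}$}

This step is due to \citet{bs} and \citet{cq}. For completeness we deduce it from Theorem 1 of \citet{hall}, which reads as follows.
\begin{quote}
Let $W_1,W_2,\dots$ be i.i.d., and let $H=H_n$ be symmetric and square integrable with $\E[H(W_1,W_2)\mid W_1]=0$. Put $G(w,w')=\E[H(W_1,w)H(W_1,w')]$. If $(\E G^2+n^{-1}\E H^4)/(\E H^2)^2\to0$, with both kernels evaluated at $(W_1,W_2)$, then $\sum_{i<j\le n}H(W_i,W_j)$ is asymptotically normal with mean zero and variance $\frac12n^2\E H^2$.
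\end{quote}
The law of $W_i$ may depend on $n$, since $W_i$ can be written as a function of a uniform variable. Take $W_i=\xi_i-\eta_i$, which has covariance $2\Sigma$, and $H(w,w')=w^Tw'$. Then $G(w,w')=2w^T\Sigma w'$, and
\[
\E H^2=4s^2,\qquad\E G^2=16\,\Tr(\Sigma^4)=o(s^4),\qquad\E H^4\le Cs^4,
\]
by [A3$'$] and \eqref{eq:mom}. So the theorem applies, and $\Var(U_0)=2\E H^2/(n(n-1))=\sigma_n^2$. This completes the proof of Theorem \ref{thm:gmmd}. \qed

\begin{remark}\label{rem:student}
For any $F$ satisfying \eqref{eq:F}, the null variance may be replaced by the estimate $\hat\sigma^2=\frac{2}{n(n-1)}\avg_{i\neq j}h_{ij}^2$, where $h_{ij}$ is the $(i,j)$ summand of $T$. Indeed, let $H_{ij}$ be the summand of $U_0$. By \eqref{eq:r} and $|F'|\le L$,
\[
\|h_{12}-H_{12}\|_2\le o(s)+C(\sqrt{\lambda c}+c)=o(s)+O(c).
\]
Also $\avg_{i\neq j}H_{ij}^2$ has mean $4s^2$ and variance $O(s^4/n)$. The triangle inequality gives $\hat\sigma=\sigma_n+o_P(\sigma_n+c)$, so \eqref{eq:decision} still holds.
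\end{remark}

\subsection{Proof of Theorem \ref{thm:eed}}

The choice $F(u)=-\gamma\sqrt{\gamma^2+u}$ gives $T=\gamma\,\EED_\gamma$. In case (a) it satisfies \eqref{eq:F} with $L=(1+1/\epsilon)^{3/2}$, and we are done.

In case (b), define $\tilde F$ by replacing $F$ on $[-\tau,-\tau/2]$ with its tangent line at $-\tau/2$. Then $\tilde F$ satisfies \eqref{eq:F} with $L=1$, and $|F-\tilde F|\le2\tau$. The two kernels differ only at squared distances below $\tau/2$. By [A3b], each pair has such a distance with probability at most some $p$ that is smaller than every power of $1/d$. So the two statistics differ by at most $8\tau\sqrt p$ in $L^2$, under both the null and the alternative. This is $o(\sigma_n)$, because $s\ge\tau/(2\sqrt d)$ and [A5] gives $n=o(d^{5/2})$. Hence (i) and (ii) pass from $\tilde F$ to $F$. \qed

\appendix
\section{A looser reading of [A1]: two different noise laws}

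Read in isolation, the model in RRPSW allows $Z_{1i}$ and $Z_{2i}$ to have different laws. We settle that reading here, taking the null variance to be the variance at $\delta=0$. Both parts below reflect the interplay between moments and sample size found by \citet{yz}.

\begin{proposition}
Allow two different noise laws, keep the other original assumptions of RRPSW, and let $\gamma^2/\Tr(\Sigma)\to\infty$.
\begin{enumerate}
\item[(a)] If corresponding coordinates of the two laws have equal third and fourth moments, then all three statistics have power \eqref{eq:power}.
\item[(b)] Without this condition, \eqref{eq:power} can fail for $\GMMD_\gamma$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\beta=\E T_0$. The bounds \eqref{eq:mom} and \eqref{eq:r}, and Step (iii), did not use equality of the laws.

\textit{Reduction to $\beta$.} For each of the three kernels there is a Hilbert space valued map $\psi$ with
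\[
h_\kappa(W,W')=\langle\psi(X)-\psi(Y),\psi(X')-\psi(Y')\rangle.
\]
For $\EED$ this follows from the Gaussian case, since $\sqrt t=(4\pi)^{-1/2}\int_0^\infty(1-e^{-tu})u^{-3/2}du$. Thus $\sqrt{\E T}=\|\E_P\psi-\E_Q\psi\|$ obeys the triangle inequality as a function of $(P,Q)$.

Put $\Psi=\psi(\xi_1)-\psi(\eta_1)$ and $m=\E\Psi$, so that $\beta=\|m\|^2$. On the centered data, the conditional mean of $h_r$ given its first argument is $\langle m,\Psi\rangle$. By Cauchy--Schwarz,
\[
\E\langle m,\Psi\rangle^2\le\beta\,\|\E\,\Psi\otimes\Psi\|=\beta\,\|h_\kappa\|_2\le C\beta s.
\]
Hoeffding's variance formula gives
\begin{equation}\label{eq:bias}
\Var(T_0-U_0)\le\frac4n\E\langle m,\Psi\rangle^2+\frac{2\,\E h_r^2}{n(n-1)}\le C\beta\sigma_n+o(\sigma_n^2).
\end{equation}

Suppose that $\beta=o(\sigma_n)$. Then (i) follows from \eqref{eq:bias}. Step (ii) used equality of the laws only to get $\E F'(A)B=0$. Without that, it still shows that $T-T_0$ is within $o(\sigma_n+c)$ in $L^1$ of a constant, and hence of its mean $\E T-\beta$. Let $Q^*$ be the law of $\xi_1+\mu_Q$. The squared distance from $P$ to $Q^*$ is $c+o(\sigma_n+c)$, by taking expectations in (ii) for equal laws. The squared distance from $Q^*$ to $Q$ is $\beta$. So $\E T=c+o(\sigma_n+c)$, which proves (ii), and \eqref{eq:power} follows.

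\textit{Part (a).} For independent standardized coordinates with bounded eighth moments,
\[
\E(Z^TMZ-\Tr(M))^4\le C\,\Tr^2(M^2)
\]
for symmetric $M$ \citep[Lemma B.26]{bsil}. The left side involves only moments of degree at most eight, so the bound also holds under [A2]. Arguing as for \eqref{eq:mom}, we get $\|a\|_4+\|b\|_8\le Cs$, whichever of the two laws each argument has.

Let $\pi$ be the difference of the laws of $\xi_1$ and $\eta_1$. Then $\beta=\iint F(a+a'-2b)\,d\pi\,d\pi$, and $\pi$ annihilates polynomials of degree at most four. Each of our three functions $F$ satisfies $|F^{(k)}|\le C\gamma^{2-2k}$ on $[-\tau,\infty)$ for $1\le k\le6$. Expanding in $b$,
\[
F(a+a'-2b)=\sum_{j=0}^4\frac{(-2b)^j}{j!}F^{(j)}(a+a')+O(|b|^5/\gamma^8).
\]
For each $j$, choose the integer $p$ with $2p+j\in\{5,6\}$. Expand $F^{(j)}(a+a')$ in $a$ around zero through degree $p-1$, and then expand the remainder in $a'$ in the same way. After multiplication by $b^j$, each Taylor term is a polynomial of degree at most $2(p-1)+j\le4$ in one of $\xi,\xi'$, so it integrates to zero. What is left is at most $C|aa'|^p|b|^j\gamma^{2-2(2p+j)}$. H\"older's inequality applies since $p/4+j/8\le1$, and gives
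\[
\beta\le C\gamma^2(s/\gamma^2)^5,\qquad\text{so that}\qquad\beta/\sigma_n\le Cns^4/d^4.
\]
Finally, $A=\|\xi_1-\xi_2\|^2-\tau$ satisfies $\E A^2\ge4\E b^2=4s^2$ and $\|A\|_4\le Cs$. Hence
\[
4s^2\le d^{2-2\nu}+Cs^2\Pr(|A|>d^{1-\nu})^{1/2},
\]
and [A3b] gives $s=O(d^{1-\nu})$. By [A5], $\beta/\sigma_n=o(d^{3\nu-5}s^6)=o(d^{1-3\nu})=o(1)$, as required.

\textit{Part (b).} Let $\zeta$ be bounded, with mean zero, variance one and $\E\zeta^3\ne0$. Let $Z_{1i}$ have i.i.d.\ coordinates distributed as $\zeta$, and $Z_{2i}$ as $-\zeta$. For $d=k^5$, let $\Gamma=\Sigma^{1/2}$ be diagonal, where $\Sigma$ has $k^4$ diagonal entries equal to $k$ and the rest equal to $1$. Take
\[
\delta=0,\qquad n=\lceil d^{5/4}\rceil,\qquad\gamma^2=d\log d,\qquad\nu=3/8.
\]
Then $\Tr(\Sigma^j)\asymp k^{4+j}$ for $j\ge1$. All the original assumptions hold, with [A3b] following from Hoeffding's inequality.

With $u_l=\Sigma_{ll}/\gamma^2$ and $\zeta'$ an independent copy of $\zeta$, put $p_l=\E e^{-u_l(\zeta-\zeta')^2}$ and $q_l=\E e^{-u_l(\zeta+\zeta')^2}$. Expanding the exponentials gives $p_l-q_l=\frac{20}3(\E\zeta^3)^2u_l^3+O(u_l^4)$. Since $\sum_lu_l\to0$, telescoping the products gives
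\[
\beta=\gamma^2e^{\tau/\gamma^2}\Big(\prod_lp_l-\prod_lq_l\Big)\asymp\frac{\Tr(\Sigma^3)}{\gamma^4},\qquad\frac{\beta}{\sigma_n}\asymp\frac{d^{1/20}}{\log^2d}\to\infty.
\]
By \eqref{eq:bias}, $\Var(T_0)=o(\beta^2)$. The test therefore rejects with probability tending to one, whereas \eqref{eq:power} equals $\alpha+o(1)$. By continuity in $\delta$ for each $n$, the same happens for sufficiently small $\delta\ne0$.
\end{proof}

\end{document}
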